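# Flag-transitive primitive groups of symmetric designs are affine or almost simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Tian and Zhou that a flag-transitive, point-primitive automorphism group of a symmetric design is affine or almost simple. Point-quasiprimitivity suffices. We also prove reduction theorems for all flag-transitive 2-designs, with no restriction on λ.

## 1. Introduction

A 2-(v,k,λ) design consists of a set Ω of v points and a set of k-subsets, called blocks, such that any two points lie in exactly λ ≥ 1 blocks. We assume 2 ≤ k < v. The design is *symmetric* if it has v blocks. A group of automorphisms is *flag-transitive* if it is transitive on incident point–block pairs. It is *point-quasiprimitive* if every nontrivial normal subgroup is transitive on Ω.

**Conjecture (Tian and Zhou [16]).** A flag-transitive, point-primitive automorphism group of a symmetric design is affine or almost simple.

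### Previous results

The conjecture was known under each of the following hypotheses:

- gcd(k,λ) = 1 (Zieschang [19]);
- λ ≤ 3 (O'Reilly Regueiro [14]), and later λ ≤ 100 (Tian and Zhou [16]);
- k ≤ 1000 (Zhang, Yuan and Zhou [18]);
- k > λ(λ−2) (Chen, Shen and Zhou [4]);
- gcd(k,λ) is prime (Lu, Sun and Zhou [13], October 2026).

Zhang, Chen and Zhou [17] treated quasiprimitive groups for λ ≤ 100. For arbitrary 2-designs, Zieschang [20] showed that a point-regular normal subgroup of a flag-transitive group is solvable. This excludes the twisted wreath and holomorph types. The other diagonal types and the product action remained open.

### New results

**Theorem A.** A flag-transitive, point-quasiprimitive automorphism group of a symmetric design is affine or almost simple. In particular, the Tian–Zhou conjecture holds.

The next two theorems do not assume symmetry.

**Theorem B.** Let G be a flag-transitive, point-primitive automorphism group of a 2-(v,k,λ) design. Then one of the following holds.

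1. G is affine or almost simple.
2. G ≤ H wr S_m is in product action, with H almost simple of degree w. Here 2 ≤ m ≤ 4 and k ≤ (v+1)/2, and w ≤ 72 if m = 4.

**Theorem C.** Let G be a flag-transitive, point-imprimitive automorphism group of a 2-design. Let Σ be a nontrivial G-invariant partition on which G acts primitively. Then the induced group G^Σ is affine or almost simple. If G is point-quasiprimitive, then G is almost simple.

Case 2 of Theorem B occurs for non-symmetric designs. For even w ≥ 6, take the edges of K_{w,w} as points, the cycles of length w+2 as blocks, and G = S_w wr S_2 (see [1]).

### Method

Liang, Galici, Liu, Martinović, Montinaro and Romano [11] studied flag-transitive groups with socle PSL(2,q) without restricting λ. They handle imprimitive groups by following a block through a maximal invariant partition, using the Camina–Zieschang theorem [3], and applying their primitive classification to the quotient.

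We use this idea for Theorem C. Our treatment of *primitive* groups also involves partitions. A primitive group that is neither affine nor almost simple preserves no single partition, but it permutes a small family of them. Section 3 extends the Camina–Zieschang count to such families and obtains upper bounds on k that do not involve λ. Theorem C then follows from Theorem B by the maximal-partition argument of [11].

The classification of finite simple groups enters only through the facts listed in Section 2. No computer calculation is needed.

## 2. Preliminaries

**(F1) The O'Nan–Scott theorem** [12]. Let G be primitive on Ω and neither affine nor almost simple. Its socle N = T_1 × ⋯ × T_ℓ is a power of a nonabelian simple group T, and G/N embeds in Out(T) wr S_ℓ. One of the following holds for x ∈ Ω.

- *Twisted wreath type.* N_x = 1.
- *Diagonal type* (simple or compound, including the holomorph types). There is a G-invariant partition of the factors into parts of equal size σ ≥ 2. The group N_x is the direct product of one full diagonal subgroup for each part.
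- *Product type.* Ω = Δ^m with m = ℓ ≥ 2, and G ≤ H wr S_m is transitive on the coordinates. The stabiliser of a coordinate induces H on Δ. The group H is primitive and almost simple with socle T, and T is not regular on Δ. In particular |Δ| ≥ 5.

**(F2) Symmetric designs** [10]. The incidence matrix is nonsingular. So the real permutation modules on points and on blocks are isomorphic, and every automorphism group has equally many orbits on the two sets. If v is even, then k−λ is a square. A nonidentity automorphism fixes at most k+√(k−λ) points [10, p. 81].

**(F3) Simple groups** ([7, §2.5], [9, Chapter 5]). The order of T is even. If 3 ∤ |T|, then T = Sz(2^f) with f ≥ 3 odd and |Out T| = f. If a prime divides |Out T| but not |T|, then T is of Lie type and the corresponding Sylow subgroups of Aut T are conjugate to groups of field automorphisms.

For T of Lie type over F_q, write q = p^f and let δ be the order of the group of outer diagonal automorphisms. The group Out T is nilpotent except possibly in the following cases.

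- (i) T is PSL_n(q), PSU_n(q), E_6(q) or ²E_6(q) with δ = 3, or PΩ_8^+(q) with q even. Here |Out T| = 6f, and Out T has a nilpotent subgroup of index at most 2.
- (ii) T is PSL_n(q) or PSU_n(q) with δ = gcd(n,q∓1) ≥ 5. Here |Out T| = 2δf.
- (iii) T = PΩ_8^+(q) with q odd. Here |Out T| = 24f.

Let w be the index of a proper subgroup of one of these groups. The table of minimal degrees [8, Table 4] gives:

- w > q^{n−1} for PSL_n(q);
- w > q³ for PSU_3(q) with q ≠ 5, and for E_6(q) and ²E_6(q);
- w > q^{n+1} for PSU_n(q) with n ≥ 5;
- w > q⁶ for PΩ_8^+(q), and w ≥ 1080 for PΩ_8^+(3).

**(F4) Doubly transitive groups** [2]. Suppose an almost simple group has two faithful 2-transitive actions of degree w whose restrictions to the socle T are inequivalent. Then either w ∈ {6,11,12,15,176}, or T = PSL_n(q) acts on the points and on the hyperplanes of a projective space. Also, a nonsolvable transitive group of prime degree is 2-transitive (Burnside).

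Throughout, G is a flag-transitive automorphism group of a 2-(v,k,λ) design with b blocks and r blocks through each point. We fix a block B. Since G_B is transitive on B, k divides |G|. Put

$$\alpha=\frac{k-1}{v-1}=\frac{\lambda}{r},\qquad K=\frac{k}{1-\alpha}=\frac{k(v-1)}{v-k}.$$

Thus 0 < α < 1 and αv < k < K.

**Lemma 2.1** (Davies [5]). If x ∈ B and S ⊆ Ω∖{x} is G_x-invariant, then |B∩S| = α|S|.

*Proof.* The r blocks through x all meet S in equally many points, so r|B∩S| = λ|S|. ∎

## 3. Invariant families of partitions

Suppose G permutes partitions Π_1,…,Π_M of Ω, each with w ≥ 2 classes of equal size. Let X be the disjoint union of the Π_i, so |X| = Mw.

Let O be a G_B-orbit on X. Every class in O meets B in the same number e_O of points. Every point of B lies in the same number m_O of classes of O. Hence

$$k\,m_O=|O|\,e_O,\qquad \sum_O m_O=M. \tag{1}$$

**Lemma 3.1.** We have

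$$\sum_O\frac{(wm_O-|O|)^2}{|O|}=\frac{Mw(w-1)}{K}.$$

In particular, G_B is intransitive on X, and K ≤ M²w²(w−1)/4.

*Proof.* Fix x ∈ B. The number of partitions in which a point y ≠ x shares a class with x is a G_x-invariant function of y. Applying Lemma 2.1 to its level sets gives

$$\sum_O m_Oe_O=M+\alpha M(v/w-1).$$

By (1), the sum in the statement equals (w²/k)Σ m_O e_O − Mw. Since αv − k = α − 1, this is Mw(w−1)(1−α)/k.

The integers wm_O − |O| therefore are not all zero, and they sum to zero. So their absolute values sum to at least 2. By Cauchy–Schwarz, the sum in the statement is at least 4/(Mw). ∎

Now let Ω = Δ^m and G ≤ Sym(Δ) wr S_m, and take the m coordinate partitions. Put

$$w=|\Delta|,\qquad u=w-1,\qquad a=\alpha mu,\qquad \theta=\frac{u}{\sqrt K},\qquad \eta=\frac{mu}{K}=\frac{m\theta^2}{u}.$$

By Lemma 2.1, a is the number of points of B that differ from a given point of B in exactly one coordinate. So a is a positive integer, and

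$$k=1+\frac am\,(1+w+\dots+w^{m-1}). \tag{2}$$

**Lemma 3.2.**

(a) If the projection of B to Δ is not surjective in j of the coordinates, then η ≥ j/u.

(b) If m ≥ 3, then 1 ≤ (m−1)θ + √η + η.

*Proof.* Give ℝ^Ω the inner product ⟨h,h′⟩ = 𝔼(hh′), where 𝔼 is the average over Ω. We use the eigenspaces of the Hamming scheme [6]: V_j is spanned by the products of j mean-zero functions of distinct coordinates. These spaces are G-invariant and mutually orthogonal, and dim V_j = $\binom mj u^j$. Put φ = (v/k)1_B, and let φ_j be its projection to V_j.

If h has mean zero, the design property gives

$$\frac1b\sum_{B'}\Big(\frac1k\sum_{x\in B'}h(x)\Big)^2=\frac{(r-\lambda)v}{bk^2}\,\|h\|^2=\frac{\|h\|^2}{K},$$

where B′ runs over the blocks. Sum this over an orthonormal basis of V_j, with j ≥ 1. By block-transitivity, ‖φ_j‖² = (dim V_j)/K. Thus

$$\|\varphi_1\|^2=\eta,\qquad \|\varphi_2\|^2=\tfrac12m(m-1)\theta^2 .$$

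Write φ_1 = Σ g_i, where g_i has mean zero and depends only on the i-th coordinate. Then Σ‖g_i‖² = η, and

$$1+g_i(y)=\frac wk\,|\{x\in B:x_i=y\}|.$$

So on the classes of an orbit O, these functions take the value g_O = wm_O/|O| − 1.

(a) A mean-zero function on Δ that takes the value −1 has squared norm at least (1+1/u)/w = 1/u.

(b) If some class misses B, then (a) gives mθ² ≥ 1, so (m−1)θ > 1. We may therefore assume that every m_O ≥ 1. If g_O < 0, then |O| > w, so η ≥ |O|g_O²/w > g_O². Hence g_i ≥ −√η everywhere.

The function φ_1 is G_B-invariant, so it is constant on B. Its value there is ⟨φ,φ_1⟩ = η. Put ψ = 2Σ_{i<j} g_i g_j ∈ V_2. Averaging φ_1² over B gives

$$\eta^2=\langle\varphi,\varphi_1^2\rangle=\sum_i\mathbb E\big[(1+g_i)g_i^2\big]+\langle\varphi_2,\psi\rangle .$$

The first term on the right is at least (1−√η)η. Also

$$\|\psi\|^2=4\sum_{i<j}\|g_i\|^2\|g_j\|^2\le\frac{2(m-1)}m\,\eta^2,$$

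so |⟨φ_2,ψ⟩| ≤ (m−1)θη. Dividing by η proves (b). ∎

**Corollary 3.3.** If m ≥ 3 and w ≥ 5, then K ≤ κ_m² u², where κ_m = m + √m/2 − 3/4.

*Proof.* Otherwise θ < 1/κ_m < 1/m. Since u ≥ 4, we get √η ≤ θ√m/2 and η < θ/4. Lemma 3.2(b) then gives 1 < κ_m θ, a contradiction. ∎

We have κ_3² < 9.72, κ_4 = 17/4, κ_5² < 29 and κ_6² < 42.

## 4. Diagonal and twisted wreath types

**Lemma 4.1.** The sizes of the Aut(T)-orbits on T∖{1} have greatest common divisor 1.

*Proof.* Suppose a prime divides all of these sizes. Then it divides |T|−1, so it does not divide |T|. A corresponding Sylow subgroup of Aut T centralises no nonidentity element of T. But by (F3) it is conjugate to a group of field automorphisms, and these centralise the nontrivial subgroup defined over the prime field. ∎

**Proposition 4.2.** G is not primitive of diagonal or twisted wreath type.

*Proof.* Suppose it is. Then v = |T|^ν, where ν = ℓ(σ−1)/σ in the diagonal case and ν = ℓ in the twisted wreath case.

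Let 𝒞 be an Aut(T)-orbit on T∖{1}, and let 𝒞_i be its copy in T_i. For x ∈ B, the set

$$S=\{x^g:g\in\mathcal C_1\cup\dots\cup\mathcal C_\ell\}$$

is G_x-invariant and does not contain x. Its size is ℓ|𝒞|, except when σ = 2, where it is (ℓ/2)|𝒞∪𝒞^{−1}|. In all cases |S| divides ℓ|𝒞|.

Lemmas 2.1 and 4.1 show that αℓ is an integer. So the denominator h > 1 of α divides both ℓ and v−1. In particular, h is coprime to |T|, hence odd, and k > v/h.

In the twisted wreath case, consider the partitions into orbits of the products of all but one of the T_i. In the diagonal case, omit instead two factors in the same part. We obtain a G-invariant family of M partitions with |T| classes each, where M = ν or M = νσ/2 respectively. Thus M ≤ ν(ν+1)/2 and h ≤ ℓ ≤ 2ν. Lemma 3.1 gives

$$|T|^{\nu-3}<\frac{hM^2}{4}\le\frac{\nu^3(\nu+1)^2}{8}.$$

Since |T| ≥ 60, this forces ν ≤ 4. Since ℓ has an odd divisor h > 1, we get ℓ ∈ {3,5,6}.

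If ℓ = 5, then ν = 4, h = 5 and M = 10, so |T| < 125. Hence T = A_5, contradicting gcd(h,|T|) = 1.

Otherwise h = 3 and ν ≥ 2. So T = Sz(2^f) with f ≥ 3, and 3k is v+2 or 2v+1. Since 4 | v, either k or k/2 is coprime to |T|, and therefore divides |G:N|. It follows that

$$2^{8f}/3<|T|^2/3<k\le 2\cdot 6!\,f^6,$$

which is false for f ≥ 3. ∎

## 5. Proofs of Theorems B and C

*Proof of Theorem B.* By (F1) and Proposition 4.2, we may assume that G has product type.

**The bound on m.** For m ≥ 3, equation (2) and Corollary 3.3 give

$$w^{m-1}/m<k<\kappa_m^2u^2,\qquad\text{so}\qquad w^{m-3}<m\kappa_m^2 .$$

As w ≥ 5, this excludes m ≥ 7. It also gives w ≤ 6, 12, 72 for m = 6, 5, 4 respectively. Since k divides |S_w wr S_m|, no prime divisor of k exceeds max(w,m).

Let m = 6. If w = 6, then k > 1296 > 42u². If w = 5, then k = 1+651a < 672, so k = 4·163. Both are impossible.

Let m = 5. By (2), either 5 | a or w ∈ {6,11}. If 5 | a, then k > w⁴ > 29u². If w = 11, then k > 11⁴/5 > 29u². If w = 6, then k = 1+311a < 725, so k is 24·13 or 7·89. All of these are impossible.

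**The bound on k.** Suppose k > (v+1)/2, that is, α > 1/2. Then K > 2k > v. This contradicts Corollary 3.3 if m = 4, or if m = 3 and w ≥ 8.

For m = 3 and w = 5, 6, 7, equation (2) and a > 3u/2 give k ≥ 94, 130, 191 respectively. In each case 2k > 9.72u², again a contradiction.

Let m = 2, and view Ω as a grid whose *lines* are its rows and columns. The two lines through a point of B meet B in e_1 and e_2 points. By flag-transitivity, the unordered pair e_1, e_2 does not depend on the point. We have

$$a=e_1+e_2-2,\qquad 2k=a(w+1)+2. \tag{3}$$

Our assumption gives e_1+e_2 > w.

If e_1 ≠ e_2, then a row with e_1 points of B and a row with e_2 points of B use disjoint sets of columns. That would give e_1+e_2 ≤ w. So we may assume that B meets d_1 rows in e_1 points each and d_2 columns in e_2 points each, with e_1 ≤ e_2 and d_1 ≥ d_2. Then (3) becomes

$$(w+1-d_1)e_1+(w+1-d_2)e_2=2w.$$

If d_1 < w or d_2 < w−1, the left side is at least 2(e_1+e_2) > 2w. If d_1 = d_2 = w, then k = v. If (d_1,d_2) = (w,w−1), then k = w(w−1) and the left side is 3w−1. Each case is a contradiction. ∎

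*Proof of Theorem C.* We recall the Camina–Zieschang quotient. Let Σ have v_1 classes of size v_0. By Lemma 2.1, a block meets each class in either 0 or k_0 = 1+α(v_0−1) points. Hence 2 ≤ k_0 < v_0.

Each block meets k_1 = k/k_0 classes, and any two classes are both met by λv_0²/k_0² blocks. Each k_1-set of classes obtained from a block arises from the same number of blocks. So these sets form a 2-design on Σ, on which G^Σ is flag-transitive. From k − k_0 = α(v − v_0) we get

$$\frac{k_1-1}{v_1-1}=\frac{\alpha v_0}{k_0}=\frac{1-1/k_0}{1-1/v_0}\in\Big(\frac12,\,1\Big).$$

Thus (v_1+1)/2 < k_1 < v_1. By Theorem B, G^Σ is affine or almost simple.

If G is quasiprimitive, it acts faithfully on Σ. A nontrivial abelian normal subgroup would then be regular on both Ω and Σ, which is impossible. So G is almost simple. ∎

## 6. Symmetric designs: three or four coordinates

To prove Theorem A, it remains to exclude product type with m ∈ {2,3,4} for symmetric designs. Assume from now on that we are in this situation. Then

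$$\lambda=\alpha k=\frac{ka}{mu}. \tag{4}$$

By (F2), N is transitive on blocks. So G = NG_B, and G_B is transitive on the coordinates.

We also use an observation from [4]. On Δ, the simple group T is neither regular nor a Frobenius group, so some nonidentity element fixes two points. The corresponding element of T_1 fixes at least 2w^{m−1} points of Ω. By (F2),

$$2w^{m-1}<k+\sqrt k. \tag{5}$$

**The case m = 4.** We have k < K ≤ (17u/4)², which contradicts (5) for w ≥ 7. If w = 5, then (5) gives k ≥ 235, so K ≥ 376 > (17u/4)². If w = 6, it gives k ≥ 412, so K > 600 > (17u/4)². Thus m ≠ 4.

**The case m = 3.** Here k = 1 + a + au + au²/3 and θ²k = u² − au/3. Hence

$$\theta^2+\eta+1/u<3/a.$$

Suppose a ≥ 14. Then 1/u = η/(3θ²) > 3η/2, so 2θ² + 5η < 3/7. Using 2θ ≤ 2θ² + 1/2 and √η ≤ 4η + 1/16, we get

$$2\theta+\sqrt\eta+\eta<\tfrac37+\tfrac9{16}<1.$$

This contradicts Lemma 3.2(b). So a ≤ 13.

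*Suppose 3 | a.* Then k > u², so θ < 1. Every G_B-orbit on X has size divisible by 3. If 3 ∤ k, then (1) shows that exactly one orbit consists of classes meeting B. By Lemma 3.1 there is another orbit, so in every coordinate some class misses B. Lemma 3.2(a) then gives θ ≥ 1, a contradiction.

So 3 divides k = 1 + (a/3)(w²+w+1). This forces a/3 ≡ 2 (mod 3), and therefore a = 6. Now (4) gives u | 14, so

$$(w,k)=(8,147)\ \text{ or }\ (15,\,21\cdot23).$$

*Suppose 3 ∤ a.* Then u = 3u′ with u′ ≥ 2, and k = 1 + a + 3au′(u′+1). By (4), 9 | k and u | a(a+1). The condition 9 | k leaves two possibilities:

- a = 5 and u′ ≡ 1 (mod 3), with u′ | 10;
- a = 8 and u′ ≢ 1 (mod 3), with u′ | 24.

The first gives (w,k) = (31,1656). The second gives the following values.

| w | 7 | 10 | 19 | 25 | 37 | 73 |
|---|---|---|---|---|---|---|
| k | 9·17 | 27·11 | 9·113 | 9·193 | 27·139 | 9·1601 |

For (8,147), v is even and k−λ = 105 is not a square, contrary to (F2). The pair (31,1656) violates (5). In every other case k has a prime divisor greater than w, so k ∤ |G|. Thus m ≠ 3.

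## 7. Symmetric designs: two coordinates

We use rows, columns and the numbers e_1, e_2 as in (3). Identify the set of rows with Δ, so that T_1 permutes the rows and fixes every column.

Let G_0 be the subgroup of index 2 in G that maps rows to rows, and put A = G_0 ∩ G_B. Since G_B contains an element interchanging rows and columns, every G_B-orbit on lines contains equally many of each.

The group T_1 has w orbits on points, hence w orbits on blocks. These have equal length, so R = (T_1)_B has index w in T_1. Thus R is a nontrivial normal subgroup of A.

### Step 1. We have e_1 ≠ e_2.

Suppose e_1 = e_2 = e. We first derive Menon parameters (compare [15]). By (3), e ≥ 2 and k = (e−1)w + e. Since e | k, we have e | w, and k < v gives e < w.

By (4), w−1 divides (2e−1)(e−1). The quotient is congruent to −1 modulo e, so it is at least e−1. Hence w = 2e and k = e(w−1).

By (1), an orbit O of lines meeting B has size (w−1)m_O. This size is even, so m_O = 2. Hence A is transitive on the w−1 rows that meet B. The R-orbits on these rows have a common length c dividing w−1 = 2e−1.

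The group R preserves the intersection of B with each column, so c also divides e. Thus c = 1 and R = 1, a contradiction.

### Step 2. A ratio controlled by Out T.

For j = 1, 2, let O_j be the set of lines that meet B in e_j points. Each point of B lies on one line of each set, so O_j is a G_B-orbit. It consists of d_j rows and d_j columns, where k = 2d_j e_j.

Let B_1 be the set of points of B whose row is in O_1, and whose column is therefore in O_2. This is an A-orbit of size k/2. Write

$$\rho=\frac{d_1d_2}{|B_1|}=\frac{d_1}{e_2}=\frac{d_2}{e_1}=\frac ts\ge1,\qquad \gcd(s,t)=1.$$

**Claim.** The product st divides |Out T|. If Out T has a nilpotent normal subgroup of index i, then s | i.

*Proof.* Let L_1 and L_2 be the kernels of G_0 on columns and on rows respectively. Put L = L_1 × L_2 ≥ N. Then Q = G_0/L is a quotient of H/T ≤ Out T, and Q ≅ A/L_B.

As for T_1, we have |L_j : (L_j)_B| = w. Since |L : L_B| = w², it follows that L_B = (L_1)_B × (L_2)_B. So each L_B-orbit on Ω is the product of an orbit on rows and an orbit on columns.

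Let I be the set of L_B-orbits on the rows in O_1, and J the set of L_B-orbits on the columns in O_2. The group Q is transitive on I and on J, and B_1 corresponds to a single Q-orbit on I × J. Let Q_1 and Q_2 be the stabilisers of the two entries of a pair in this orbit. Then

$$\rho=\frac{|I||J|}{|Q:Q_1\cap Q_2|}=\frac{|Q:Q_1|}{|Q_2:Q_1\cap Q_2|}=\frac{|Q|}{|Q_1Q_2|}.$$

So the coprime integers s and t both divide |Q|.

Now let F be a nilpotent normal subgroup of Q, and put F_j = F ∩ Q_j. Working one prime at a time shows that |F_1F_2| divides |F|. Moreover,

$$\frac{|Q_1Q_2|}{|F_1F_2|}=\frac{|Q_1:F_1|\,|Q_2:F_2|}{|Q_1\cap Q_2:F_1\cap F_2|}$$

is an integer dividing |Q:F|². Hence ρ|Q:F| is an integer. Under the hypothesis of the Claim we can choose F with |Q:F| dividing i. ∎

Write d_j = tc_j, so that e_1 = sc_2, e_2 = sc_1 and k = 2st·c_1c_2. Put

$$C=c_1+c_2\ge3,\qquad D=|c_1-c_2|\ge1,\qquad d=w-tC\ge0.$$

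Thus d is the number of rows missing B. We have C ≡ D (mod 2), a = sC − 2 and u = tC + d − 1. Since 2k = st(C²−D²), equation (3) becomes

$$stD^2=C(2t-s)-(sC-2)d. \tag{6}$$

Also 2k = au + 2(a+1). So (4) gives

$$4\lambda=a^2+z,\qquad\text{where } z=\frac{2a(a+1)}{u}\text{ is a positive integer.} \tag{7}$$

### Step 3. We have s = 1.

Suppose s ≥ 2, so t > s.

If sd ≥ 2t, the right side of (6) is at most 4t/s − sC < st, which is impossible. So sd < 2t. If s(d+1) ≥ 2t, the right side of (6) is at most 2d < 4t/s ≤ st, which is again impossible. Hence s(d+1) < 2t.

Since tC ≡ 1−d (mod u), multiplying 2a(a+1) by t² shows that

$$u\ \text{ divides }\ 2\big(t+s(d-1)\big)\big(2t+s(d-1)\big). \tag{8}$$

Both factors are positive. Therefore

$$w\le 2(3t-2s)(4t-2s)<24t^2. \tag{9}$$

By the Claim, Out T is not nilpotent. We go through the three cases of (F3).

*Case (i).* The Claim gives s = 2 and t | 3f′, where f′ is the odd part of f. Equation (6) reads tD² = C(t−1) − (C−1)d. Reducing modulo 2 shows that C and d are even. So u is odd and d ≤ t−3. By (8), u divides (t+2d−2)(t+d−1)/2, and hence

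$$u\le(3t-8)(t-2).$$

It follows that t > 3, so f′ ≥ 3. It also follows that w < 3t² ≤ 27f′².

If T = PSL_3(q), then q ≡ 1 (mod 3) gives q ≥ 4^{f′}, and w > q². For the other groups, q ≥ 2^{f′} and w > q³. In both cases w > 8^{f′} > 27f′², a contradiction.

*Case (ii).* Here t ≤ δf and n ≥ δ ≥ 5.

For PSL_n(q) we have q ≥ δ+1, with q ≥ 11 if δ = 5. Also q² ≥ 7f². So

$$w>q^{\delta-1}\ge7f^2q^{\delta-3}>24\delta^2f^2.$$

For PSU_n(q) we have q ≥ δ−1 and q² ≥ 4f². So

$$w>q^{\delta+1}\ge4f^2(\delta-1)^4>24\delta^2f^2.$$

Both contradict (9).

*Case (iii).* Here t ≤ 12f. For q ≥ 5 we have w > q⁶ > 24(12f)², contrary to (9). For q = 3, the pair (s,t) is (2,3), (3,4) or (3,8). Then (9) gives w ≤ 936 < 1080, a contradiction.

So s = 1. Equations (6) and (7) now give

$$tD^2=C(2t-1)-(C-2)d,\qquad zu=2(C-1)(C-2),\qquad 4\mid (C-2)^2+z. \tag{10}$$

### Step 4. Either d = 0, t = 1 and w = D², or (w,d) = (61,6).

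Let t = 1, so that D² = C − (C−2)d. If d = 1, then D² = 2, which is impossible. If d ≥ 2, then C = 3, d = 2 and z = 1, contrary to (10). Hence d = 0 and w = C = D².

Now let t ≥ 2, and define the integer Y = 2(C−1) − tz. From (10) and u = tC + d − 1 we obtain

$$(Y-2)u=2(C-2)(t+d-1),$$
$$(8-Y)u=2\big[\,2t(C+1)-(C-5)(d-1)\,\big].$$

The first right side is positive. So is the second, because (10) gives

$$(C-5)(d-1)\le(C-2)d+2<2tC+2.$$

Hence 3 ≤ Y ≤ 7. Moreover Y(Y−2) ≡ 4(C−1)(C−2) ≡ 0 (mod z), so

$$z\mid Y(Y-2).$$

Multiplying the equation 2k = au + 2(a+1) by z gives

$$tz(C^2-D^2)=2(C-1)\big((C-2)^2+z\big).$$

Substituting 2C = tz + Y + 2 yields

$$4D^2=(8-Y)zt+2Y(6-Y)-4z-\frac{Y\big((Y-2)^2+4z\big)}{zt}. \tag{11}$$

*Suppose C is even.* Then a and D are even. Since k is even, (3) forces a ≡ 2 (mod 4) and w even. So z ≡ 4 (mod 8) and Y ≡ 6 − 4t (mod 8). It follows that Y = 6, t is even, and z ∈ {4,12}.

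Equation (11) gives 4D² = 8t − 16 − 48/t or 4D² = 24t − 48 − 32/t. For even t, the first expression is never a multiple of 16. The second is a multiple of 16 only for t = 2, where it is negative. So C is not even.

*Suppose C is odd.* Then z ≡ 3 (mod 4) by (10), and t ≡ Y (mod 4). The table lists all possible pairs (Y,z), together with every t ≥ 2 in the required residue class that makes (11) an integer.

| (Y,z) | 4D² | t | value of 4D² |
|---|---|---|---|
| (3,3) | 15t + 6 − 13/t | none | |
| (5,3) | 9t − 2 − 35/t | 5 | 36 |
| (5,15) | 45t − 50 − 23/t | none | |
| (6,3) | 6t − 12 − 56/t | 2, 14 | −28, 68 |
| (7,7) | 7t − 42 − 53/t | none | |
| (7,35) | 35t − 154 − 33/t | 3, 11 | −60, 228 |

The only square in the last column is 36. It gives C = 11, u = 60, w = 61 and d = 6.

### Step 5. The final contradiction.

Let Γ be the set of T_2-orbits on blocks. The rows are the T_2-orbits on points. Taking T_2-fixed vectors in the isomorphism of (F2) shows that ℝ^Γ and ℝ^Δ are isomorphic G_0-modules. So H acts on Γ with the same permutation character π as on Δ.

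The element B^{T_2} of Γ has stabiliser T_2A in G_0, and stabiliser R in T_1. Hence the number of A-orbits on rows is ⟨π,π⟩, which is the rank of H.

If (w,d) = (61,6), then A has at least three orbits on rows. But H has prime degree and is nonsolvable, so it is 2-transitive by (F4). This is a contradiction.

So w = D² with D ≥ 3. The group A has exactly two orbits on rows, of sizes D(D−1)/2 and D(D+1)/2. Thus H is 2-transitive on both Δ and Γ.

Suppose the actions of T on Δ and Γ are equivalent. Then R is the stabiliser in T_1 of a row. It fixes no other row, because H is primitive and T is not regular. So A, which normalises R, fixes a row. This is impossible, since both A-orbits have size at least 3.

The two actions are therefore inequivalent. Since w is a square, (F4) shows that they are the actions of PSL_n(q) on points and on hyperplanes. The two orbit sizes are then (q^{n−1}−1)/(q−1) and q^{n−1}, which are coprime. But D(D−1)/2 and D(D+1)/2 have the common factor D/gcd(2,D) > 1.

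This contradiction excludes m = 2.

*Proof of Theorem A.* If G is imprimitive, apply Theorem C. If G is primitive, apply Theorem B, whose second case is excluded by Sections 6 and 7. ∎
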